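\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Tb}{\overline{T}}

\numberwithin{equation}{section}

\title{Spinor Gaps in Towers over a Prescribed Spin Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adve and Giri found a spin hyperbolic surface with a tower of covers along which the Dirac operator has a uniform spectral gap. We show that a closed spin hyperbolic surface has such a tower, for the pulled-back spin structure, if and only if it carries no harmonic spinor. More generally, every hyperbolic surface with an even spin structure, however many harmonic spinors it has, admits an expanding tower in which all new Dirac eigenvalues stay away from zero. For an odd spin structure the same holds after one double cover.
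\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected, oriented hyperbolic surface $\Sigma$ together with a spin structure. \emph{Every cover of $\Sigma$ is connected and carries the pulled-back metric and the pulled-back spin structure.} As in \cite{AG}, we write $-\Delta^{\spin}\geq 0$ for the spin Laplacian and $\lambda_0^{\spin}$ for its lowest eigenvalue. Its kernel consists of the harmonic spinors, which are the modular forms of weight $1$ for the corresponding lattice in $\SL_2(\mathbb{R})$. The spin structure is \emph{even} or \emph{odd} according to the parity of the complex dimension of this space of forms. The first positive eigenvalue of the Laplacian on functions is denoted by $\lambda_1$.

Adve and Giri \cite{AG} posed the problem of finding infinitely many covers of $\Sigma$ on which $\lambda_0^{\spin}$ is bounded below. Their main theorem solves it for one spin structure on the arithmetic curve $y^2=x^6-1$. We solve it for every $\Sigma$ and every spin structure.

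Since a finite cover $\Sigma'$ inherits the spectrum of $\Sigma$, the natural quantity to bound is
\[
\lambda_{\new}^{\spin}(\Sigma'/\Sigma),
\]
the lowest eigenvalue of $-\Delta^{\spin}$ on the orthogonal complement of the spinors pulled back from $\Sigma$. A lower bound for it is meaningful even when $\Sigma$ has harmonic spinors.

\begin{thm}[Main Theorem]\label{thm:main}
Let $\Sigma$ be any hyperbolic surface with any even spin structure. Then there are $c>0$ and a tower of finite covers
\[
\cdots\to\Sigma_2\to\Sigma_1\to\Sigma_0=\Sigma
\]
of unbounded genus such that, for all $n\geq1$,
\[
\lambda_{\new}^{\spin}(\Sigma_n/\Sigma)\geq c\qquad\text{and}\qquad\lambda_1(\Sigma_n)\geq c.
\]
The covers $\Sigma_n\to\Sigma_1$ are Galois.
\end{thm}

\begin{cor}\label{cor:all}
Let $\Sigma$ be any spin hyperbolic surface.
\begin{enumerate}[\upshape(a)]
\item There is an infinite tower over $\Sigma$ with $\inf_n\lambda_0^{\spin}(\Sigma_n)>0$ if and only if $\lambda_0^{\spin}(\Sigma)>0$.
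\item There are always $c>0$ and an infinite tower over $\Sigma$ such that no $\Sigma_n$ has a spinor eigenvalue in $(0,c)$, and all harmonic spinors on $\Sigma_n$, $n\geq 1$, come from $\Sigma_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Harmonic spinors pull back, and a spin structure without them is even. This gives (a), and (b) is immediate in the even case. If the spin structure is odd, choose a second odd spin structure; in genus $g$ there are $2^{g-1}(2^g-1)$ of them \cite{Ati}. The two differ by a character of order $2$. On the corresponding double cover, the space of harmonic spinors is the direct sum of two spaces of odd dimension, so Theorem~\ref{thm:main} applies there.
\end{proof}

Without harmonic spinors we get a whole free group's worth of covers. These include a cyclic tower over $\Sigma'$ of the kind found in \cite{AG}.

\begin{thm}\label{thm:free}
If $\lambda_0^{\spin}(\Sigma)>0$, then there are $c>0$, a finite cover $\Sigma'$ of $\Sigma$, and a surjection of $\pi_1(\Sigma')$ onto a free group of rank $2$, such that every cover of $\Sigma'$ defined by a finite index subgroup of that free group has $\lambda_0^{\spin}\geq c$.
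\end{thm}

The proofs work for any Riemannian metric in genus at least $2$. The constant $c$ depends on $\Sigma$, and our covers, unlike those of \cite{AG}, are not explicit.

The closest earlier result is the example of \cite{AG}, from which we take the idea of combining Bloch waves with the geometry of the Jacobian. For coclosed $1$-forms on hyperbolic $3$-manifolds, families with a uniform gap were constructed in \cite{AAGLZ} and by Lin and Lipnowski \cite{LL}. Upper bounds linking the gaps for functions and spinors are proved in \cite{GPSX}.

\subsection{Relation to the theta divisor}
The tower in \cite{AG} comes from a circle subgroup of the Jacobian that misses the theta divisor. The circle is found by means of two maps to elliptic curves. For an arbitrary $\Sigma$ we do not know whether such a circle exists, and it certainly does not when $\Sigma$ has a harmonic spinor.

We therefore integrate across the theta divisor. It has real codimension two, and the inverse of the twisted Dirac operator turns out to be integrable over the Jacobian. The integral is a decaying Green operator on the homology cover, which can be approximated on cyclic covers of prime degree. We cut such a cover along curves that are far apart and reglue copies of it with monodromy of finite order. Each cut then contributes only finitely many twists, which can be chosen to create no kernel, while distant cuts hardly interact. This is enough for Theorem~\ref{thm:free}.

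Harmonic spinors do not decay, so they couple all the cuts to one another. This coupling is governed by an alternating form on the space of harmonic spinors. The remaining work is to make that form nondegenerate, and this is where parity enters.

\subsection{Relation to expanders}
The simultaneous gap for functions and spinors asked about in \cite{AG} is forced on us once $\Sigma$ has a harmonic spinor $\psi\neq0$. Indeed, let $f$ be a unit eigenfunction on a cover, with eigenvalue $0<\lambda<\lambda_1(\Sigma)$. Its sums over fibers vanish, so $f\psi$ is a new spinor, of energy $O(\lambda)$. The Poincar\'e inequality on small discs gives $1\leq C(\|f\psi\|^2+\lambda)$, with $C$ depending only on $\Sigma$ and $\psi$. Hence $\lambda_1\to0$ implies $\lambda^{\spin}_{\new}\to0$. In particular, no tower of abelian covers can prove Theorem~\ref{thm:main} in this case.

\subsection{Questions}
We have not been able to settle the following two points.

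\begin{quest}
Does the conclusion of Theorem~\ref{thm:main} fail for every odd spin structure?
\end{quest}

\begin{quest}
If $\lambda_0^{\spin}(\Sigma)>0$, is there always an infinite tower of cyclic covers of $\Sigma$ itself with a uniform gap?
\end{quest}

\section{Setup and Preliminaries}

\subsection{Spinors}
Let $g\geq2$ be the genus of $\Sigma$, and let $S$ be the theta characteristic of the spin structure. By \cite[Section~2]{AG}, it suffices to study $-\Delta^{\spin}$ on sections of $S$, where it is a positive constant times $\db^*\db$. Put $\HH=H^0(\Sigma,S)$, with its $L^2$ norm.

A \emph{section} will mean a section of $S$, and a \emph{source} an $L^2$ form of type $(0,1)$ with values in $S$. Since $S^{\otimes2}$ is the canonical bundle, sections and sources have a bilinear pairing
\[
(u,f)=\int uf,
\]
and on a closed surface $(u,\db v)=-(v,\db u)$.

\subsection{Bloch waves}
Let $H=H_1(\Sigma,\Z)$, and let $Y\to\Sigma$ be the cover with deck group $H$. Let $J$ be the torus of unitary characters of $H$, with a flat metric and its Haar probability measure. A \emph{$\chi$-section} is a section $u$ on $Y$ with $h^*u=\chi(h)u$ for all $h\in H$. A nonzero holomorphic $\chi$-section is a \emph{Bloch wave}.

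For an antiholomorphic $1$-form $\alpha$ on $\Sigma$, the function $\exp\int_{x_0}^x(\alpha-\overline\alpha)$ on $Y$ has modulus one and transforms by a character $\chi_\alpha$. Multiplication by it identifies $\db+\alpha$ on $\Sigma$ with $\db$ on $\chi_\alpha$-sections. These operators have index zero, and $\alpha\mapsto\chi_\alpha$ is the universal covering of $J$.

Let $\Theta\subset J$ be the set of characters of Bloch waves. Let $\Theta^\circ\subset\Theta$ be the set where the Bloch wave is unique up to a scalar, and denote it there by $s_\chi$. We use the following classical facts \cite[Chapters I and VI]{ACGH}.
\begin{enumerate}[(T1)]
\item $\Theta$ is an irreducible hypersurface, the image of $\Sigma^{g-1}$ under the Abel map. Its preimage $\widetilde\Theta$ in the space of forms $\alpha$ is the image of $Y^{g-1}$ under a holomorphic map.
\item $\Theta^\circ$ is the smooth locus of $\Theta$. The divisor of $s_\chi$ identifies it with an open subset of $\Sym^{g-1}\Sigma$.
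\item $\Theta$ and $\Theta^\circ$ are invariant under $\chi\mapsto\chi^{-1}$. No nontrivial translation preserves $\Theta$.
\end{enumerate}
By (T1), $\Theta$ is covered by $O(\delta^{2-2g})$ balls of radius $\delta\le1$. Therefore
\begin{equation}\label{eq:tube}
\vol\{\chi:\dist(\chi,\Theta)<\delta\}=O(\delta^2).
\end{equation}

For $\chi\notin\Theta$, let $G_\chi$ be the inverse of $\db$ on $\chi$-sections. If $f$ is a compactly supported source on $Y$, then $G_\chi f$ means $G_\chi$ applied to $\sum_h\chi(h)^{-1}h^*f$. Integration by parts on $\Sigma$ gives
\begin{equation}\label{eq:Gskew}
(G_\chi f,f')=-(G_{\chi^{-1}}f',f).
\end{equation}

\begin{lem}\label{lem:pole}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item $\|G_\chi\|\leq C/\dist(\chi,\Theta)$. Hence $\|G_\chi\|$ belongs to $L^r(J)$ for every $r<2$.
\item Let $f_k,f_k'$ be finitely many compactly supported sources, and let $\chi_0\in\Theta^\circ$. If $\chi\mapsto\sum_k(G_\chi f_k,f_k')$ is square integrable near $\chi_0$, then
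\[
\sum_k(s_{\chi_0},f_k')\,(s_{\chi_0^{-1}},f_k)=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\sigma(\alpha)$ be the least singular value of $\db+\alpha$, a Lipschitz function of $\alpha$. When $\sigma=\sigma(\alpha)>0$, there are unit vectors $u,f$ with $(\db+\alpha)u=\sigma f$ and $(\db+\alpha)^*f=\sigma u$. For real $t\to 0$,
\[
\sigma(\alpha+t\alpha')\leq\|\sigma f+t\alpha'u\|=\sigma+t\operatorname{Re}\langle\alpha'u,f\rangle+O(t^2).
\]
We claim that there is $c_0>0$ such that, whenever $0<\sigma<c_0$, some unit form $\alpha'$ has $\operatorname{Re}\langle\alpha'u,f\rangle\leq-c_0$. If not, compactness of $J$ and elliptic estimates give limiting unit vectors $u\in\ker(\db+\alpha)$ and $f\in\ker(\db+\alpha)^*$ with $\langle\alpha'u,f\rangle=0$ for all $\alpha'$. By Serre duality, $\langle\,\cdot\,,f\rangle=(u',\,\cdot\,)$ for some nonzero $u'\in\ker(\db-\alpha)$. Then $uu'$ is a nonzero holomorphic $1$-form, and $\alpha'=\overline{uu'}$ gives a contradiction.

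Now suppose $\sigma(\alpha)<c_0$, and let $\alpha_1$ minimize $\sigma(\alpha_1)+\frac{c_0}2|\alpha_1-\alpha|$. Then $\sigma(\alpha_1)<c_0$, and the claim forces $\sigma(\alpha_1)=0$. So $\dist(\alpha,\widetilde\Theta)\leq2\sigma(\alpha)/c_0$. This is the required bound, which is trivial when $\sigma(\alpha)\geq c_0$. Integrability follows from \eqref{eq:tube}.

(b) Write $\chi_0=\chi_{\alpha_0}$. Choose a source $f_0$ outside the image of $\db+\alpha_0$, and a bounded functional $\ell$ that is nonzero on its kernel. The operator
\[
(u,z)\mapsto\big((\db+\alpha)u+zf_0,\ \ell(u)\big),\qquad z\in\CC,
\]
is invertible for $\alpha$ near $\alpha_0$. Its inverse $\left(\begin{smallmatrix}E&E_+\\E_-&\theta\end{smallmatrix}\right)$ is holomorphic in $\alpha$. The scalar $\theta$ vanishes exactly on $\widetilde\Theta$, and elsewhere $(\db+\alpha)^{-1}=E-E_+E_-/\theta$. At $\alpha_0$, the vector $E_+$ spans the kernel, and $E_-$ is a nonzero functional vanishing on the image. Thus our function is $b/\theta+O(1)$, where $b$ is continuous and $b(\chi_0)$ is a nonzero multiple of the sum in the statement. Since $|\theta|\leq C\dist(\cdot,\Theta)$ and $\Theta^\circ$ is smooth of real codimension $2$, the function $1/\theta$ is not square integrable near $\chi_0$. So $b(\chi_0)=0$.
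\end{proof}

\subsection{The Green operator of the homology cover}\label{sec:green}
For a compactly supported source $f$ on $Y$, Lemma~\ref{lem:pole}(a) allows us to define
\[
Gf=\int_JG_\chi f\,d\chi.
\]
Then $\db Gf=f$ and $(Gf,f')=-(Gf',f)$.

Fix a simple closed curve that separates $\Sigma$ into two pieces of positive genus. A closed annular neighborhood of it lifts to an annulus $A\subset Y$ whose translates $hA$ are disjoint. The two pieces split the homology as $H=H^+\oplus H^-$. The components of their preimages in $Y$ are indexed by the infinite sets $H/H^+$ and $H/H^-$, and any two components of opposite kinds are joined by exactly one annulus $hA$. In particular $Y\setminus A$ is connected.

Let $k_\chi$ be the operator sending a source $f$ on $A$ to $(G_\chi f)|_A$. Identifying $hA$ with $A$, the operator $f\mapsto(Gf)|_{hA}$ is
\[
K_h=\int_J\chi(h)k_\chi\,d\chi.
\]

\begin{lem}\label{lem:decay}
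Each $K_h$ is compact, and $\sum_{h\in H}\|K_h\|^4<\infty$.
\end{lem}

\begin{proof}
Each $k_\chi$ is compact, and the integral converges in norm. Fix $\chi_*\notin\Theta$ and a slightly larger open annulus $A'\supset A$. The section $(G_\chi-G_{\chi_*})f$ is holomorphic on $A'$, and restriction from $L^2$ holomorphic sections on $A'$ to $L^2$ sections on $A$ is Hilbert--Schmidt. So $k_\chi-k_{\chi_*}$ is an $L^{4/3}$ function of $\chi$ with values in the Hilbert space of Hilbert--Schmidt operators. For $h\neq0$ its Fourier coefficients are the $K_h$, and the Hausdorff--Young inequality applies.
\end{proof}

For a finite set $F\subset H$, put $A_F=\bigcup_{h\in F}hA$. Let $K_F=(K_{h-h'})_{h,h'\in F}$ be the operator induced by $G$ on $A_F$.

\subsection{Twisting along curves}
We use the $T$-matrix formalism of scattering theory. Choose a smooth real function $\varphi$ on $A$ equal to $0$ near one boundary circle and to $1$ near the other. Let $\varphi_h$ be its translate to $hA$. The operator $\db+it\,\db\varphi$ is $\db$ twisted by a phase $e^{it}$ across $A$. For $t\in\mathbb{R}^F$, let $V_t$ be multiplication by $\sum_{h\in F}it_h\,\db\varphi_h$.

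Since $K_0$ is compact, $1+itK_0\,\db\varphi$ is invertible for all but finitely many $t\in[-\pi,\pi]$, and it is invertible at $t=0$. The sets
\[
Z_q=\{2\pi j/q:j\in\Z,\ |j|<q/2\}
\]
for distinct odd primes $q$ meet only in $0$. \emph{Fix an odd prime $q$ such that this operator is invertible for all $t\in Z_q$.}

Call a nonempty finite set $F\subset H$ \emph{admissible} if $1+K_FV_t$ is invertible for all $t\in Z_q^F$. Then $\{0\}$ is admissible, and so are translates of admissible sets. By Lemma~\ref{lem:decay}, if $F$ and $F'$ are admissible, then so is $F\cup(F'+h)$ for all but finitely many $h$. For admissible $F$, define
\[
T_F(t)=V_t(1+K_FV_t)^{-1},\qquad \Tb_F=q^{-|F|}\sum_{t\in Z_q^F}T_F(t),\qquad B_F(u,v)=(u,\Tb_Fv).
\]
With respect to the bilinear pairing, $V_t$ is symmetric and $K_F$ is antisymmetric. So the transpose of $T_F(t)$ is $V_t(1-K_FV_t)^{-1}=-T_F(-t)$. As $Z_q=-Z_q$, \emph{the form $B_F$ is alternating}.

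\begin{prop}\label{prop:span}
As $F$ ranges over admissible sets, the restrictions of the $B_F$ to $\HH$ span the space of all alternating forms on $\HH$.
\end{prop}

This is proved in Section~\ref{sec:form}. It is vacuous when $\HH=0$.

\section{The construction}\label{sec:construction}

Assume that $\dim\HH$ is even. We make three choices, in order.

\emph{The clusters.} By Proposition~\ref{prop:span}, finitely many of the $B_F$ span the alternating forms on $\HH$. The Pfaffian of a linear combination of them is a nonzero polynomial in the coefficients, so it is nonzero at some tuple of positive integers. Hence there are admissible sets $F_1,\dots,F_r$, with repetitions allowed, such that
\[
B=B_{F_1}+\dots+B_{F_r}
\]
is nondegenerate on $\HH$. If $\HH=0$, take $r=1$ and $F_1=\{0\}$.

Let $\Lambda_i=(\Z/q)^{F_i}$. For $a\in\Lambda_i$, define bilinear forms $\tau_i(a)$ on $\HH$ by the finite Fourier expansion
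\begin{equation}\label{eq:tau}
(\psi',T_{F_i}(t)\psi)=\sum_{a\in\Lambda_i}e^{\sqrt{-1}\,a\cdot t}\,\tau_i(a)(\psi',\psi),\qquad t\in Z_q^{F_i}.
\end{equation}
Then $\tau_i(0)=B_{F_i}$. Viewing bilinear forms as operators $\HH\to\HH^*$, fix $\kappa>0$ and $0<\delta<1$ such that
\begin{equation}\label{eq:kappa}
\|B\psi\|\geq3\kappa\|\psi\|\ \text{ for all }\psi\in\HH,\qquad\delta\sum_i\sum_{a\neq0}\|\tau_i(a)\|\leq\kappa.
\end{equation}

\emph{The group.} For $N\geq2$, let $\Lambda$ be the free product of groups $\Lambda_{ij}\simeq\Lambda_i$, where $1\leq i\leq r$ and $1\leq j\leq N$. Write $a_{ij}\in\Lambda_{ij}$ for the copy of $a\in\Lambda_i$. Call a unitary representation $\rho$ of $\Lambda$ \emph{$\delta$-mixing} if
\[
\Big\|\frac1N\sum_{j=1}^N\rho(a_{ij})\Big\|\leq\delta\qquad\text{for all $i$ and all nonzero }a\in\Lambda_i.
\]
Lemma~\ref{lem:actions} provides $N$ and a tower of finite $\Lambda$-sets $\cdots\to\Omega_2\to\Omega_1$ of unbounded size, such that the representation $\rho_n$ on mean-zero functions on $\Omega_n$ is $\delta$-mixing for every $n$. Since $\delta<1$, these actions are transitive and their Schreier graphs are expanders.

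\emph{The first cover.} Let $\varepsilon>0$. By Lemma~\ref{lem:decay}, we can choose disjoint translates $F_{ij}$ of the $F_i$ so far apart that their union $F$ satisfies
\[
\|K_F-K^0\|\leq\varepsilon,\qquad\text{where } K^0=\bigoplus_{i,j}K_{F_{ij}}.
\]
Lemma~\ref{lem:cyclic} then provides a finite cyclic cover $X$ of $\Sigma$ with the following properties.
\begin{enumerate}[(X1)]
\item $H^0(X,S)=\HH$.
\item $A_F$ embeds in $X$ with connected complement.
\item There is a bounded operator $G^X$ from sources to sections on $X$ such that $u-G^X\db u\in\HH$ for all $u$, and the operator $K^X$ that it induces on $A_F$ satisfies $\|K^X-K_F\|\leq\varepsilon$.
\end{enumerate}
By (X2), recording how a loop crosses the annuli defines a surjection from $\pi_1(X)$ onto the free group on $F$. Send each $h\in F_{ij}$ to the corresponding basis element $e_h$ of $\Lambda_{ij}=(\Z/q)^{F_{ij}}$. This gives a surjection $\pi_1(X)\to\Lambda$. Let $\Sigma_n$ be the cover of $X$ with fiber $\Omega_n$, and let $E_\rho$ be the flat bundle on $X$ associated with a representation $\rho$ of $\Lambda$.

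\begin{thm}\label{thm:estimate}
If $\varepsilon$ is small enough, there is $C$ such that
\[
\|u\|\leq C\|\db u\|
\]
for all smooth sections $u$ of $S\otimes E_\rho$ and all finite-dimensional $\delta$-mixing unitary representations $\rho$ of $\Lambda$. If $\HH=0$, the mixing condition is not needed.
\end{thm}

This implies Theorem~\ref{thm:main}. Indeed,
\[
L^2(\Sigma_n,S)=L^2(X,S)\oplus L^2(X,S\otimes E_{\rho_n}).
\]
The first summand does not depend on $n$ and has no new kernel, by (X1). The second has a uniform gap by Theorem~\ref{thm:estimate}. For covers of a fixed closed manifold, $\lambda_1$ is bounded below if and only if the Schreier graphs are expanders \cite{Bro,Bur}, so the gap on functions is uniform too. The Galois property follows from Lemma~\ref{lem:actions}.

Theorem~\ref{thm:free} also follows. When $\HH=0$, Theorem~\ref{thm:estimate} applies to the permutation representation of every finite $\Lambda$-set. The group $\Lambda$ is then a free product of $N\geq2$ copies of $\Z/q$, so it has a nonabelian free subgroup of finite index. Take for $\Sigma'$ the corresponding cover of $X$.

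\section{Two lemmas about the theta divisor}

\begin{lem}\label{lem:cyclic}
For every finite $F\subset H$ and every $\varepsilon>0$, there is a cyclic cover $X$ of prime degree satisfying \textup{(X1)--(X3)}.
\end{lem}

\begin{proof}
Let $p$ be a large prime, and let $P\subset J$ be a uniformly random subgroup of order $p$. Put $X=Y/P^\perp$, where $P^\perp\subset H$ is the common kernel of the characters in $P$. We show that each property holds with probability tending to $1$.

A fixed nonzero $h\in H$ lies in $P^\perp$ with probability $O(1/p)$. So with high probability the elements of $F$ are distinct modulo $P^\perp$, and both $H^+$ and $H^-$ surject onto $H/P^\perp$. Then $X$ consists of two connected pieces joined by $p>|F|$ annuli, which gives (X2). The same estimate shows that the average over $P$ of a fixed trigonometric polynomial converges in probability to its integral over $J$. By uniform approximation, this remains true for continuous functions with values in a Banach space.

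For $s\geq1/p$, the estimate \eqref{eq:tube} shows that $O(p^{2g}s^2)$ points of order $p$ lie within distance $s$ of $\Theta$. Each belongs to $P$ with probability $(p-1)/(p^{2g}-1)$. Hence
\begin{equation}\label{eq:count}
\mathbb{E}\,\#\{\chi\in P\setminus\{1\}:\dist(\chi,\Theta)<s\}=O(ps^2).
\end{equation}
Taking $s=1/p$, we see that with high probability no point of $P\setminus\{1\}$ is within $1/p$ of $\Theta$. Since $L^2(X,S)$ is the direct sum of the spaces of $\chi$-sections for $\chi\in P$, this gives (X1).

Define $G^X$ to be $G_\chi$ on the summands with $\chi\neq1$, and the partial inverse of $\db$ on $\Sigma$ on the remaining one. The entries of $K^X$ are
\[
\frac1p\sum_{\chi\in P\setminus\{1\}}\chi(h)k_\chi+O(1/p),\qquad h\in F-F.
\]
By Lemma~\ref{lem:pole}(a) and a dyadic sum using \eqref{eq:count}, the terms with $1/p\leq\dist(\chi,\Theta)<s$ have total expected norm $O(s)$. The corresponding part of the integral defining $K_h$ is also $O(s)$. After multiplication by a continuous cutoff that vanishes near $\Theta$ and equals $1$ at distance at least $s$, the sum converges in probability to the integral. Letting $p\to\infty$ and then $s\to0$ gives (X3).
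\end{proof}

The second lemma is needed only for Proposition~\ref{prop:span}. It is a uniqueness statement of Rellich type. The use of irreducibility of the Fermi variety for such statements goes back to Kuchment and Vainberg \cite{KV}.

\begin{lem}\label{lem:rellich}
Let $f$ be a source supported in $A$. If $(s_\chi,f)=0$ for all $\chi$ in a nonempty open subset of $\Theta^\circ$, then $Gf=0$ on $Y\setminus A$.
\end{lem}

\begin{proof}
Lift part of the open set to a coordinate ball $U\subset\widetilde\Theta$. Shrinking $U$, choose generators $u_\alpha$ of $\ker(\db+\alpha)$ that depend holomorphically on $\alpha\in U$. For $\alpha\in U$ and an arbitrary antiholomorphic form $\alpha'$, set
\[
\Phi(\alpha,\alpha')=\Big(u_\alpha\exp\int_{x_0}^x(\alpha-\overline{\alpha'}),\ f\Big).
\]
This is holomorphic in $\alpha$ and antiholomorphic in $\alpha'$. It vanishes on the diagonal of $U\times U$, and therefore on all of $U\times U$. By (T1) and the connectedness of $Y^{g-1}$, it vanishes on $U\times\widetilde\Theta$.

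Fix $\alpha\in U$. As a function of $\overline{\alpha'}\in\CC^g$, the function $\Phi$ is entire of exponential type, and it vanishes on a translate of a lattice of rank $2g$. Such a function is zero. Otherwise, its zero divisor would have volume $O(R^{2g-1})$ in a ball of large radius $R$ by Jensen's formula, and volume at least $cR^{2g}$ by Lelong's inequality at the lattice points; see \cite{LG}. Differentiating at $\alpha'=\alpha$, we conclude that $f$ annihilates the product of $s_{\chi_\alpha}$ with any polynomial in the abelian integrals.

The abelian integrals embed $Y$ as a closed submanifold of $\CC^g$. By Cartan's extension theorem, polynomials in them are dense in $\mathcal{O}(Y)$. By (T2), we can choose two values of $\alpha$ whose Bloch waves $s_1,s_2$ have no common zero. As $Y$ is Stein, every holomorphic section on $Y$ has the form $b_1s_1+b_2s_2$ with $b_1,b_2\in\mathcal{O}(Y)$, and so is annihilated by $f$. Since $Y\setminus A$ is connected and not relatively compact, the Runge theorem for open Riemann surfaces \cite[\S25]{For} shows that $f$ annihilates every section holomorphic near $A$.

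If $f'$ is a source with compact support in $Y\setminus A$, then $Gf'$ is such a section. Thus $(Gf,f')=-(Gf',f)=0$.
\end{proof}

\section{Proof of spectral gap}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Let $\rho$ act on the Hermitian space $W$. Since $e_h$ has order $q$, we can write $\rho(e_h)=\exp L_h$, with $L_h$ skew-Hermitian and with eigenvalues in $\sqrt{-1}\,Z_q$. With the appropriate convention for the direction of crossings, $E_\rho$ is the trivial bundle $X\times W$ with the unitary connection $d+\sum_hd\varphi_h\otimes L_h$. So we must bound from below the operator
\[
\db+V,\qquad V=\sum_{h\in F}\db\varphi_h\otimes L_h,
\]
on $W$-valued sections. We extend scalar operators by the identity of $W$, which does not change their norms.

For each $(i,j)$, the matrices $L_h$ with $h\in F_{ij}$ commute. Diagonalizing them shows that $1+K^0V$ is unitarily equivalent to a direct sum of operators $1+K_{F_i}V_t$ with $t\in Z_q^{F_i}$. These form a finite list of invertible operators. Thus $V$ and $(1+K^0V)^{-1}$ are bounded in terms of $F_1,\dots,F_r$ alone. Put $T^0=V(1+K^0V)^{-1}$. Since $\|K^X-K^0\|\leq2\varepsilon$, for small $\varepsilon$ we may also define
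\[
T^X=V(1+K^XV)^{-1}=T^0+O(\varepsilon).
\]
The implied constant does not depend on $\rho$, on the translates, or on $X$.

Define $M^0,M^X\colon\HH\otimes W\to\HH^*\otimes W$ by $M^0\psi=(\,\cdot\,,T^0\psi)$ and $M^X\psi=(\,\cdot\,,T^X\psi)$. Elements of $\HH$ are invariant under $H$, so \eqref{eq:tau} gives
\[
M^0=NB\otimes1+\sum_i\sum_{a\neq0}\tau_i(a)\otimes\sum_{j=1}^N\rho(a_{ij}).
\]
If $\rho$ is $\delta$-mixing, \eqref{eq:kappa} yields $\|M^0\psi\|\geq2\kappa N\|\psi\|$. The restriction map from $\HH$ to $L^2$ sections on $A_F$ has norm at most $|F|^{1/2}$, and $|F|$ was fixed before $\varepsilon$. So $M^X=M^0+O(\varepsilon)$, and for small $\varepsilon$,
\begin{equation}\label{eq:M}
\|M^X\psi\|\geq\kappa N\|\psi\|.
\end{equation}
If $\HH=0$, this is trivially true for every $\rho$.

Fix such an $\varepsilon$, and with it $X$. From now on constants may depend on $X$, but not on $\rho$. Suppose $(\db+V)u=f$. By (X3), there is $\psi\in\HH\otimes W$ with
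\begin{equation}\label{eq:u}
u=\psi+G^X(f-Vu).
\end{equation}
On $A_F$ this reads $(1+K^XV)u=\psi+G^Xf$. Therefore
\begin{equation}\label{eq:Vu}
Vu=T^X(\psi+G^Xf).
\end{equation}
Every $\psi'\in\HH$ satisfies $(\psi',\db u)=0$, and hence
\[
(\psi',f)=(\psi',Vu)=(\psi',T^X\psi)+(\psi',T^XG^Xf).
\]
Thus $\|M^X\psi\|\leq C\|f\|$, and \eqref{eq:M} gives $\|\psi\|\leq C\|f\|$. Now \eqref{eq:Vu} gives $\|Vu\|\leq C\|f\|$, and \eqref{eq:u} gives $\|u\|\leq C\|f\|$.
\end{proof}

\section{The alternating forms}\label{sec:form}

It remains to prove Proposition~\ref{prop:span}. We state three lemmas, deduce the proposition, and then prove the lemmas. Write $B_0$ for $B_{\{0\}}$.

\begin{lem}\label{lem:scatter}
For every Bloch wave $u$, the set of $\chi\in\Theta^\circ$ with $B_0(u,s_\chi)\neq0$ is open and dense in $\Theta^\circ$.
\end{lem}

Now let $\eta\in J$. Take finitely many $\psi_k\in\HH$ and holomorphic $\eta$-sections $v_k$. For admissible $F,F'$, define an integrable function on $J$ by
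\[
m_{F,F'}(\chi)=\sum_k(\psi_k,\Tb_FG_\chi\Tb_{F'}v_k)=-\sum_k(G_\chi\Tb_{F'}v_k,\Tb_F\psi_k).
\]
It is continuous off $\Theta$. If it is square integrable near a point $\chi\in\Theta^\circ$, then Lemma~\ref{lem:pole}(b) gives
\begin{equation}\label{eq:residue}
\sum_kB_F(\psi_k,s_\chi)\,B_{F'}(v_k,s_{\chi^{-1}})=0.
\end{equation}

\begin{lem}\label{lem:two}
Suppose that $\sum_kB_F(\psi_k,v_k)=0$ for every admissible $F$. Then for all admissible $F,F'$, the function
\[
\chi\mapsto m_{F,F'}(\eta\chi^{-1})+m_{F',F}(\chi)
\]
belongs to $L^2(J)$.
\end{lem}

\begin{lem}\label{lem:functionals}
For every $\eta\in\Theta^\circ\setminus\{1\}$, the functionals $B_F(\,\cdot\,,s_\eta)$ with $F$ admissible span $\HH^*$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:span} assuming the lemmas]
Let $(\psi_k)$ be a basis of $\HH$. Let $\omega=(\omega_{kl})$ be an antisymmetric matrix with $\sum_{k,l}\omega_{kl}B_F(\psi_k,\psi_l)=0$ for every admissible $F$. We must show that $\omega=0$.

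Take $\eta=1$ and $v_k=\sum_l\omega_{kl}\psi_l$. By \eqref{eq:Gskew} and the antisymmetry of $\Tb_F$ and $\Tb_{F'}$,
\[
(\psi_k,\Tb_FG_{\chi^{-1}}\Tb_{F'}\psi_l)=-(\psi_l,\Tb_{F'}G_\chi\Tb_F\psi_k).
\]
Since $\omega$ is antisymmetric, $m_{F,F'}(\chi^{-1})=m_{F',F}(\chi)$. So Lemma~\ref{lem:two} shows that every $m_{F,F'}$ is in $L^2(J)$. Fix $\chi\in\Theta^\circ\setminus\{1\}$. By \eqref{eq:residue},
\[
\sum_{k,l}\omega_{kl}\,B_F(\psi_k,s_\chi)\,B_{F'}(\psi_l,s_{\chi^{-1}})=0
\]
for all admissible $F$ and $F'$. These two sets vary independently. Lemma~\ref{lem:functionals}, applied at $\chi$ and at $\chi^{-1}$, therefore gives $\omega=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scatter}]
The set is open because $s_\chi$ can locally be chosen continuously. Suppose it is not dense. Write $T(t)$ and $\Tb$ for the operators attached to $\{0\}$. Lemma~\ref{lem:rellich} applies to $f=\Tb u$, so $G\Tb u=0$ on $Y\setminus A$.

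For $t\in Z_q$, put $u_t=u-GT(t)u$. Since $(1+V_tK_0)T(t)=V_t$, we have $V_tu_t=T(t)u$, and hence $(\db+V_t)u_t=0$. So $u_t$ is holomorphic off $A$. Also $e^{it\varphi}u_t$ is holomorphic on a slightly larger annulus $A'$, to which we extend $\varphi$ by its boundary values. On $Y\setminus A$ define
\[
w_0=\frac1q\sum_tu_t=u,\qquad w_1=\frac1q\sum_te^{it}u_t=-G\Big(\frac1q\sum_te^{it}T(t)u\Big).
\]
The holomorphic section $\frac1q\sum_te^{it\varphi}u_t$ on $A'$ equals $w_0=u$ on one side of $A$ and $w_1$ on the other. By analytic continuation, $w_1=u$ on that side, and hence on the connected set $Y\setminus A$. But the $L^2$ norm of $w_1$ on $hA$ tends to zero as $h\to\infty$, by Lemma~\ref{lem:decay}, while that of $u$ is a positive constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
For large $h$, the union $F''=F\cup(F'+h)$ is disjoint and admissible. Write $K_{F''}=(K_F\oplus K_{F'+h})+R_h$, where $R_h$ is off-diagonal. By Lemma~\ref{lem:decay}, $\sum_h\|R_h\|^4<\infty$. With $T=T_F(t)\oplus T_{F'+h}(t')$, the resolvent identity gives
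\[
T_{F''}(t,t')=T-TR_hT+O(\|R_h\|^2).
\]
Apply this to $v_k$, pair with $\psi_k$, sum over $k$, and average over the independent variables $t$ and $t'$. By hypothesis, the left side and the first term on the right both contribute zero. The norms of $\psi_k$ and $v_k$ on $A_{F''}$ do not depend on $h$. Hence
\[
\sum_k(\psi_k,\Tb_FG\,\Tb_{F'+h}v_k)+\sum_k(\psi_k,\Tb_{F'+h}G\,\Tb_Fv_k)=O(\|R_h\|^2).
\]
Translating a source by $h$ multiplies its image under $G_\chi$ by $\chi(h)^{-1}$. So the left side equals
\[
\eta(h)\int_J\chi(h)^{-1}m_{F,F'}(\chi)\,d\chi+\int_J\chi(h)\,m_{F',F}(\chi)\,d\chi.
\]
After the substitution $\chi\mapsto\eta\chi^{-1}$ in the first integral, this is the integral of $\chi(h)$ against the function in the statement. That function is integrable and has square summable Fourier coefficients, so it is in $L^2(J)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:functionals}]
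Otherwise some nonzero $\psi\in\HH$ satisfies $B_F(\psi,s_\eta)=0$ for all admissible $F$. Apply Lemma~\ref{lem:two} to the single pair $(\psi,s_\eta)$, with $F=F'=\{0\}$. Writing $m=m_{\{0\},\{0\}}$, we find that $m(\eta\chi^{-1})+m(\chi)$ is square integrable.

By (T1) and (T3), $\Theta\cap\eta\Theta$ is nowhere dense in $\Theta$. Together with Lemma~\ref{lem:scatter}, this gives $\chi_0\in\Theta^\circ$ such that
\[
\eta\chi_0^{-1}\notin\Theta,\qquad B_0(\psi,s_{\chi_0})\neq0,\qquad B_0(s_\eta,s_{\chi_0^{-1}})\neq0.
\]
By the first condition, $m(\eta\chi^{-1})$ is bounded near $\chi_0$. So $m$ is square integrable near $\chi_0$, and \eqref{eq:residue} contradicts the other two conditions.
\end{proof}

\appendix

\section{Mixing actions of free products}

Here we construct the sets $\Omega_n$ used in Section~\ref{sec:construction}. The idea of averaging over conjugates is that of Powers \cite{Pow}. Put $Q_n=\SL_2(\Z/2^{n-1})$, so that $Q_1$ is trivial.

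\begin{lem}\label{lem:actions}
Let $\Lambda_1,\dots,\Lambda_r$ be finite groups, and let $0<\delta<1$. There are $N\geq2$ and a finite set $U$ such that the free product $\Lambda$ of $N$ copies of each $\Lambda_i$ acts on every $\Omega_n=U\times Q_n$, with a $\delta$-mixing representation on the mean-zero functions. The actions are compatible with the projections $\Omega_{n+1}\to\Omega_n$ and commute with right multiplication by $Q_n$.
\end{lem}

\begin{proof}
By Selberg's theorem, the Cayley graphs of the $Q_n$ with respect to a fixed generating set of $\SL_2(\Z)$ are expanders \cite[Section~4.4]{Lub}. A long lazy random walk therefore gives a finite multiset $\mathcal{W}$ in $\SL_2(\Z)$ whose averaging operator $P_{\mathcal W}$ has norm at most $\delta$ on the mean-zero functions $\ell^2_0(Q_n)$, for every $n$.

Choose $U$ with $|U|\geq1+1/\delta$ and with $|U|$ divisible by each $|\Lambda_i|$. Let each $\Lambda_i$ act freely on $U$. We index the copies of $\Lambda_i$ by the pairs $j=(x,y)$, where $x$ is a permutation of $U$ and $y\in\mathcal{W}^U$. Writing $a_x=xax^{-1}$, define
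\[
a_{ij}\cdot(v,z)=\big(a_xv,\ y_{a_xv}^{-1}\,y_v\,z\big).
\]
This is an action of $\Lambda_{ij}$ with the stated compatibilities.

Let $a$ be nontrivial, so that $a_x$ has no fixed point. The mean-zero functions on $\Omega_n$ split into the invariant subspaces $\ell^2_0(U)\otimes1$ and $\ell^2(U)\otimes\ell^2_0(Q_n)$. On the first, the average of $a_{ij}$ over $x$ is the scalar $-1/(|U|-1)$. On the second, fix $x$ and average over $y$. Since $y_v$ and $y_{a_xv}$ are independent, the result is $a_x\otimes P_{\mathcal W}^*P_{\mathcal W}$. Both operators have norm at most $\delta$.
\end{proof}

\end{document}
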